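# An Optimal Exponential Bound for Knotting in Triangulated 3-Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the 1-skeleton of any triangulation of the 3-sphere with $n$ tetrahedra can be placed in $\mathbb R^3$ so that each edge consists of fewer than $3\cdot 12^n$ monotone arcs. It follows that King's polytopality, the number of expansions needed to make a simplicial 3-sphere polytopal, and the crossing number of any link in the 1-skeleton are all at most $2^{O(n)}$. The previous bounds were $2^{O(n^2)}$, and ours are optimal up to the constant in the exponent. The proof follows all edges of the triangulation through a sequence of crushings of quad vertex spheres, and charges the weight of each sphere to the tetrahedra that it destroys.

## 1 Introduction

A small triangulation of the 3-sphere can be very badly knotted. Every simplicial 2-sphere is **polytopal**, meaning that it is the boundary complex of a convex polytope. In dimension three, a complicated knot formed by a few edges already rules out polytopal structure, and even shellability [13]. We are interested in how severe such knotting can be (terminology is reviewed in Section 2).

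King [12] introduced two measures of this for a simplicial triangulation $\mathcal T$ of $\mathbb S^3$. The **polytopality** $p(\mathcal T)$ is the least number of critical points on the dual graph of $\mathcal T$, over all sweep-outs by 2-spheres. The number $d(\mathcal T)$ is the least number of **expansions** (inverse edge contractions) that make $\mathcal T$ polytopal. His work leaves the following two problems open.

**Problem 1.** How large can $p(\mathcal T)$ and $d(\mathcal T)$ be if $\mathcal T$ has at most $n$ tetrahedra?

**Problem 2.** How large can the bridge number $b(L)$ and the crossing number $c(L)$ be for a link $L$ formed by edges of such a triangulation?

In [10, 11, 12], King proved that
$$p(\mathcal T)<2^{200n^2},\qquad d(\mathcal T)<2^{401n^2},\qquad b(L)<2^{190n^2},\qquad c(L)<2^{810n^2},$$
and he gave examples where these quantities are $2^{\Omega(n)}$. To our knowledge, no improvement of the quadratic exponents has been published.

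There is related work on recovering a knot diagram from a triangulation of the knot exterior. Dunfield, Obeidin and Rudd [4] give a practical method. Haraway, Hoffman, Sedgwick and Schleimer announced an exponential-time algorithm in 2020 [5]. Their abstract does not specify the exponent, and we know of no written proof. If that exponent is linear, the announcement anticipates our answer to Problem 2 for knots. It does not address Problem 1.

We settle both problems by controlling the whole 1-skeleton at once. Call a maximal subarc of an edge in $\mathbb R^3$ on which the height is monotone a **lap**.

**Theorem 3.** *Let $\mathcal T$ be a triangulation of $\mathbb S^3$, not necessarily simplicial, with $n$ tetrahedra. Its 1-skeleton is equivalent to a polygonal graph in $\mathbb R^3$ in which every edge has at most $3\cdot12^n-2$ laps.*

Combining this with King's polynomial estimates gives the following.

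**Theorem 4.** *Let $\mathcal T$ be a simplicial triangulation of $\mathbb S^3$ with $n$ tetrahedra, and let $L$ be a link in its 1-skeleton. Then*
$$p(\mathcal T)<14n^2\,12^n,\qquad d(\mathcal T)<2^{13n},\qquad b(L)<\tfrac32n\,12^n,\qquad c(L)<2^{26n},$$
*and $L$ can be built from fewer than $2^{13n}$ straight segments. In particular, each of the four maxima in Problems 1 and 2 is $2^{\Theta(n)}$.*

King's quadratic exponent comes from building a maximal system of normal spheres in $O(n)$ steps, each of which may multiply the weight by $2^{O(n)}$. We instead use **crushing**, due to Casson, Jaco and Rubinstein [8] and reformulated by Burton [3].

The idea that makes crushing applicable comes from the knot factorisation algorithm of He, Sedgwick and Spreer [7]. They store a knot as a loop of edges. They show that when a *quad vertex* sphere is crushed, the pieces of edges merge along contractible families, so that the loop can be followed into the smaller triangulation. Their spheres meet the loop at most twice. We follow every edge, and allow the sphere to meet each one exponentially often.

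What we add is an amortisation. A quad vertex sphere with quads in $k$ tetrahedra meets each edge fewer than $12^k$ times, however large the triangulation is. Crushing it destroys exactly those $k$ tetrahedra, and undoing the crush essentially multiplies the number of laps by at most $12^k$. The values of $k$ along any sequence of crushes sum to at most $n$.

We bound the weights of the relevant spheres in Section 3, and study the effect of crushing on the 1-skeleton in Section 4. Section 5 treats triangulations in which there is nothing to crush. We prove Theorems 3 and 4 in Section 6, and give consequences for triangulation complexity in Section 7.

## 2 Background

### 2.1 Spatial graphs

We work in the piecewise-linear category. Graphs are finite, and may have loops and multiple edges. Two graphs in $\mathbb S^3=\mathbb R^3\cup\{\infty\}$ are **equivalent** if some homeomorphism of $\mathbb S^3$, possibly orientation-reversing, carries one to the other.

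A **drawing** of a graph $\Gamma$ is an equivalent polygonal graph in $\mathbb R^3$ with no horizontal segments. Let $\lambda(\Gamma)$ be the least $m$ such that $\Gamma$ has a drawing with at most $m$ laps on every edge.

We also need a relative version. Let $B\subset\mathbb S^3$ be a ball whose boundary avoids the vertices of $\Gamma$ and is transverse to its edges. The points of $\Gamma\cap\partial B$ are the **marked points**, and the arcs in which the edges meet $B$ are the **strands**. A **drawing** of $B$ is a homeomorphism onto $\{z\leqslant0\}\cup\{\infty\}$ that takes $B\cap\Gamma$ to a polygonal graph in $\mathbb R^3$ with no horizontal segments. Let $\lambda(B)$ be the least $m$ such that $B$ has a drawing with at most $m$ laps on every strand.

### 2.2 Triangulations

A **triangulation** of $\mathbb S^3$ is obtained from $n\geqslant1$ tetrahedra by gluing their faces in pairs, with no edge identified to itself in reverse. Statements about a single tetrahedron or face refer to that simplex before the identifications.

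The 1-skeleton is connected. If there are $V$ vertices, then there are $n+V$ edges, and gluing along a spanning tree of the dual graph shows that $V\leqslant n+3$. In a simplicial triangulation every vertex lies in at least four tetrahedra, so $V\leqslant n$; in this case we also have $n\geqslant5$.

### 2.3 Normal and almost normal surfaces

A simple closed curve on the boundary of a tetrahedron is **normal** if it meets the faces in arcs joining distinct sides. Its **length** is the number of these arcs. We use two standard facts (see [17]):

- A normal curve either has length 3 and encircles one vertex, or has length divisible by 4 and has two vertices on each side.
- Disjoint curves of the second kind are normally parallel, and so have equal length.

Discs bounded by normal curves of length 3, 4 and 8 are **triangles**, **quads** and **octagons**. A **normal surface** meets each tetrahedron in triangles and quads. An **octagonal sphere** is a 2-sphere made from triangles, quads and exactly one octagon.

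A connected surface made only of triangles is a vertex link, and we call any other connected normal surface **nontrivial**. A triangulation is **0-efficient** if it has no nontrivial normal sphere.

**Theorem 5** (Rubinstein [15], Thompson [17]; in this form [8, Section 5] and [1])**.** *Every one-vertex 0-efficient triangulation of $\mathbb S^3$ contains an octagonal sphere.*

### 2.4 Vertex surfaces

A **pattern** is a choice of some tetrahedra, together with one quad or octagon type in each. Consider surfaces made from triangles and discs of the chosen types. Such a surface is determined by the number $x_\Delta$ of non-triangular discs in each tetrahedron $\Delta$, and the number $t(c)$ of triangles at each corner $c$ of a tetrahedron.

Suppose corners $c\subset\Delta$ and $c'\subset\Delta'$ are adjacent across a face. The discs match up there precisely when
$$t(c)+\varepsilon x_\Delta=t(c')+\varepsilon'x_{\Delta'},\tag{1}$$
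where $\varepsilon,\varepsilon'\in\{0,1\}$ record whether the chosen types have an arc around that corner of the face.

The vertex links are simply connected. Hence, given $x$, we can solve (1) for $t$ if and only if the prescribed differences sum to zero around each edge. (The two ends of an edge give equivalent conditions.) We write this system as $Mx=0$, with one row per edge. These are Tollefson's quad matching equations [18], extended to octagons by Burton [1].

A quad or octagon contributes $\pm1$ at the four edges of its tetrahedron that it meets exactly once, and $0$ at the other two. Therefore *every column of $M$ has $\ell^1$-norm at most $4$*.

The solution $t$ is unique up to adding vertex links. So each non-negative integer solution $x$ determines a unique **canonical** surface, meaning one with no vertex-linking component. Equivalently, at each vertex some corner has $t(c)=0$.

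We call a canonical surface **extremal** if $x$ is the primitive integer vector on an extreme ray of the cone $\{x\geqslant0:Mx=0\}$. The extremal normal surfaces are exactly the **quad vertex** surfaces.

### 2.5 Induced cells and orbits

Let $S$ be a normal sphere. Remove small open neighbourhoods of the vertices, bounded by vertex links, and then cut along $S$. This produces two punctured 3-spheres $\mathcal M_1$ and $\mathcal M_2$.

The edges are cut into **segments**. Each face is cut into one **hexagon** and some **rectangles**, where a rectangle lies between two parallel normal arcs. The tetrahedra are cut into cells of three kinds:

- A **product cell** lies between two parallel triangles or quads. It meets the 2-skeleton only in rectangles.
- A tetrahedron without quads has one **central cell**. This is a truncated tetrahedron, with four hexagons and six segments.
- A tetrahedron with quads has two **wedge cells**. Each meets the 2-skeleton in two hexagons, which share a segment, and two rectangles.

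An **orbit** is a component of the union of all segments, rectangles and product cells. It is an $I$-bundle over a 2-complex, its **base**, and its segments are fibres. These are the induced orbits of [7], with the vertex neighbourhoods removed. The next result is the tool that we take from that paper; its proof builds on Jaco and Tollefson [9].

**Theorem 6** (He, Sedgwick and Spreer [7, Section 4.2])**.** *If $S$ is a quad vertex normal sphere, then every orbit has contractible base.*

## 3 Existence of light spheres

In this section we find spheres whose weight depends only on how many tetrahedra contain their non-triangular discs. The first lemma is a known Euler characteristic argument (see [8], [2, Lemma 3.1] and [1, Theorem 5.5]). We include the proof because it handles both of our cases together.

**Lemma 7.** *Let $\mathcal T$ be a triangulation of $\mathbb S^3$.*

1. *If $\mathcal T$ is not 0-efficient, then it contains a quad vertex normal sphere.*
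2. *If $\mathcal T$ is 0-efficient and has one vertex, then it contains an extremal octagonal sphere.*

*Proof.* Let $A$ be a nontrivial normal sphere in case 1, and an octagonal sphere from Theorem 5 in case 2. Use the pattern formed by the non-triangular discs of $A$. There are extremal surfaces $V_i$ and positive integers $N,a_i$ such that $Nx(A)=\sum a_ix(V_i)$.

In the full coordinates $(t,x)$, the difference $\sum a_iV_i-NA$ is a combination of vertex links. Its coefficients are non-negative, because $A$ is canonical. The Euler characteristic $\chi$ and the number $o$ of octagons are linear in these coordinates, so
$$\sum a_i\bigl(\chi(V_i)-o(V_i)\bigr)\geqslant N\bigl(\chi(A)-o(A)\bigr)>0.$$
Thus some $V=V_i$ satisfies $\chi(V)>o(V)$.

Each component of $V$ has a nonzero vector $x$ on the same extreme ray as $x(V)$. Since $x(V)$ is primitive, $V$ is connected. Closed surfaces in $\mathbb S^3$ are orientable, so $V$ is a sphere and $o(V)\leqslant1$. In case 1 the pattern has no octagons. In case 2, 0-efficiency forces $o(V)=1$. ∎

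The next estimate uses Hadamard's inequality, as in [6]. The point is that $n$ does not appear in it.

**Lemma 8.** *Let $S$ be an extremal surface with non-triangular discs in exactly $k$ tetrahedra. Then $S$ meets each edge at most $12^k-2$ times.*

*Proof.* Restrict $M$ to the $k$ columns where $x=x(S)$ is nonzero. By extremality, this matrix has rank $k-1$. Choose $k-1$ independent rows. Their signed maximal minors form a nonzero integer vector in the kernel, which must be an integer multiple of the primitive vector $x$.

Each column has Euclidean norm at most $4$, so Hadamard's inequality gives $x_\Delta\leqslant4^{k-1}$. Hence
$$X:=\sum_\Delta x_\Delta\leqslant k\,4^{k-1}\leqslant8^{k-1}.$$

Any corner can be reached from a corner with $t=0$ by a path of distinct adjacent corners in a vertex link. By (1), a step that leaves a corner of $\Delta$ increases $t$ by at most $x_\Delta$. Each tetrahedron has four corners, so $t\leqslant4X$ everywhere.

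An edge of a tetrahedron meets two types of triangle, and meets each non-triangular disc at most twice. So $S$ meets it at most $10X\leqslant10\cdot8^{k-1}\leqslant12^k-2$ times. ∎

## 4 Tracking the 1-skeleton under crushing

We show that a drawing of the 1-skeleton can be rebuilt from drawings of the crushed pieces. We begin with three elementary operations on drawings.

### 4.1 Cutting and gluing drawings

**Lemma 9.** *Let $F$ be a sphere that avoids the vertices of $\Gamma$ and meets each edge transversely in at most $w$ points. If $B_1$ and $B_2$ are the balls bounded by $F$, then*
$$\lambda(\Gamma)\leqslant(w+1)\max\{\lambda(B_1),\lambda(B_2)\}.$$

*Proof.* Draw $B_1$ in $\{z\leqslant0\}$, and draw $B_2$ upside down in $\{z\geqslant1\}$. The gluing along $F$ is a homeomorphism $\phi$ between the two compactified boundary planes that matches the marked points.

After an isotopy relative to these points, $\phi$ fixes $\infty$. After reflecting one drawing in a vertical plane if necessary, $\phi$ preserves the orientation of $\mathbb R^2$. It is then isotopic to vertical translation, and the marked points trace out a braid during this isotopy.

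Inserting a polygonal copy of this braid in $\{0\leqslant z\leqslant1\}$ gives a drawing of $\Gamma$. Each edge consists of at most $w+1$ strands, joined by monotone arcs that merely prolong existing laps. ∎

For a ball $B$ as in Section 2.1, attach a cone to $\partial B$, and join its apex $v$ to the marked points. This gives a graph $\Gamma_B$ in a 3-sphere, whose edges correspond to the strands of $B$.

**Lemma 10.** $\lambda(B)\leqslant\lambda(\Gamma_B)+2$.

*Proof.* Take an optimal drawing of $\Gamma_B$, perturbed so that the vertical ray above $v$ misses the rest of the graph. Choose a point $v'$ on this ray above the whole drawing. Let $Q$ be a thin convex polytope that contains the segment $vv'$ in its interior and meets the graph only in straight segments from $v$ to $\partial Q$.

Replace these by straight segments from $v'$ to the same points of $\partial Q$. Both configurations are cones in $Q$ over the same set, so the new graph is equivalent to the old one. Each edge gains at most one lap at each end.

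Now cut along a horizontal plane just below $v'$. The upper half-space, with $\infty$ added, is a regular neighbourhood of $v'$ that meets the graph in a cone. The lower half-space is therefore a drawing of $B$. ∎

Let $\Theta$ be a graph in $\mathbb S^3$. Remove small balls around its vertices, and thicken each remaining arc to a tube $D^2\times I$. Replace the arc by finitely many fibres $\{q\}\times I$, and cone their endpoints back to the vertices. We say that the resulting graph is obtained from $\Theta$ by taking **parallel copies**.

Up to equivalence, this graph depends only on the number of copies of each edge. Indeed, tubes are unique up to isotopy, and two product structures on a tube differ, up to isotopy, by a homeomorphism of $D^2$. These isotopies may move the ends of the tube, but they extend over the vertex balls by coning.

**Lemma 11.** *If $\Theta'$ is obtained from $\Theta$ by taking parallel copies, then $\lambda(\Theta')\leqslant\lambda(\Theta)$.*

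*Proof.* Take an optimal drawing of $\Theta$, subdivided so that every edge has an interior corner. Copy an edge by fixing its endpoints and translating its other corners by small multiples of a generic horizontal vector. The copies lie side by side on a thin band, so they are parallel. Each has the same sequence of heights as the original edge, and hence the same number of laps. ∎

### 4.2 The effect of crushing on the 1-skeleton

The following proposition extends the tracking of one loop in [7] to all edges. Since we need the embedding of the entire graph, we construct the crushed triangulations directly.

**Proposition 12.** *Let $\Gamma$ be the 1-skeleton of a triangulation of $\mathbb S^3$ with $n$ tetrahedra. Let $S$ be a quad vertex normal sphere with quads in $k$ tetrahedra, bounding balls $B_1$ and $B_2$. For $i=1,2$, the graph $\Gamma_{B_i}$ is obtained by taking parallel copies from a graph $\Theta_i$ that is either:*

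1. *the 1-skeleton of a triangulation of $\mathbb S^3$ with at most $n-k$ tetrahedra; or*
2. *an unknotted cycle with three edges.*

*Proof.* We use the notation of Section 2.5, with $\mathcal M_i\subset B_i$. Coning off each boundary sphere of $\mathcal M_i$ gives a 3-sphere, and turns the segments in $\mathcal M_i$ into the edges of $\Gamma_{B_i}$.

Let $O$ be an orbit in $\mathcal M_i$. Extend its fibration over thin collars of its segments and rectangles inside the adjacent central and wedge cells. This gives a regular neighbourhood $N(O)$, which is an $I$-bundle over a surface that deformation retracts to the base of $O$. By Theorem 6, this surface is a disc. Thus
$$N(O)\cong D^2\times I,\qquad N(O)\cap\partial\mathcal M_i=D^2\times\partial I,$$
and the segments in $O$ are fibres.

Choose one fibre in each $N(O)$, and let $\Theta_i$ be the graph that these fibres form after coning. By construction, $\Gamma_{B_i}$ is obtained from $\Theta_i$ by taking parallel copies. It remains to identify $\Theta_i$.

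Let $Y$ be the closure of $\mathcal M_i-\bigcup_ON(O)$. It is connected, because $\mathcal M_i$ is connected and each $N(O)$ meets $Y$ in a single **frontier annulus** $\partial D^2\times I$. The manifold $Y$ consists of two kinds of pieces, glued along trimmed hexagons:

- Each central cell leaves a tetrahedron with neighbourhoods of its vertices and edges removed.
- Each wedge cell loses collars of its two rectangles, and of the segment shared by its hexagons. What remains is a **slab**, the product of a hexagon with an interval. The six side faces of a slab lie alternately in $\partial\mathcal M_i$ and in frontier annuli.

Every hexagon has a piece on both sides. So the slabs form chains, and each chain either closes up or joins two distinct hexagonal faces of central cells. A closed chain is a whole component of $Y$. There are two cases.

**Case 1: $\mathcal M_i$ contains a central cell.** Since $Y$ is connected, no chain is closed. The chains, including those of length zero, therefore pair up the faces of the central cells. Take one tetrahedron for each central cell, and glue their faces according to this pairing to obtain a complex $\mathcal T_i$. Only tetrahedra without quads have central cells, so $\mathcal T_i$ has at most $n-k$ tetrahedra.

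Absorbing the slabs as collars identifies $Y$ with the complement in $\mathcal T_i$ of neighbourhoods of the vertices and edges. Under this identification, the frontier annuli are the surfaces encircling the edges. These surfaces are not Möbius bands, so no edge is identified to itself in reverse.

Restoring the neighbourhood of an edge attaches a copy of $D^2\times I$ along its annulus, with the edge as a fibre. Restoring $N(O)$ does exactly the same. Hence $\mathcal M_i$ is homeomorphic to $\mathcal T_i$ minus its vertex neighbourhoods, with the chosen fibres corresponding to the edges. After coning, $\mathcal T_i$ is a triangulation of $\mathbb S^3$ with 1-skeleton $\Theta_i$.

**Case 2: $\mathcal M_i$ contains no central cell.** Now $Y$ is one closed chain, that is, a hexagon bundle over the circle. The monodromy preserves the two kinds of sides, and it preserves orientation since $Y\subset\mathbb S^3$. So it is a rotation of order 1 or 3.

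Order 3 would give a single frontier annulus winding three times around $Y$. Then $H_1(\mathcal M_i)\cong\mathbb Z/3$, which is impossible. Thus $Y$ is a solid torus with three longitudinal frontier annuli, alternating with three annuli in $\partial\mathcal M_i$. It follows that $\Theta_i$ is a cycle of three edges with exterior $Y$, and so it is unknotted. ∎

**Corollary 13.** *In the setting of Proposition 12,*
$$\lambda(\Gamma)\leqslant(12^k-1)\bigl(\max\{\lambda(\Theta_1),\lambda(\Theta_2)\}+2\bigr).$$

*Proof.* Lemmas 10 and 11 give $\lambda(B_i)\leqslant\lambda(\Theta_i)+2$. Now apply Lemma 9, with $w=12^k-2$ supplied by Lemma 8. ∎

## 5 Drawing 0-efficient triangulations

When there is nothing to crush, we find a sphere with very simple drawings on both sides. That an octagonal sphere plays this role goes back to Rubinstein, Thompson and King [15, 17, 10]. We give a direct proof of the form that we need.

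Call a ball **conical** if it meets $\Gamma$ in a single unknotted subarc of an edge, or in the cone from a vertex of $\Gamma$ to the marked points. A conical ball $C$ has $\lambda(C)\leqslant2$.

Suppose a properly embedded disc that misses $\Gamma$ cuts a ball $B$ into balls $B'$ and $B''$. Then
$$\lambda(B)\leqslant\max\{\lambda(B'),\lambda(B'')\}.\tag{2}$$
To see this, place drawings of $B'$ and $B''$ side by side, reflecting one of them if necessary. The result is a drawing of $B$, because any two discs in a sphere that avoid the marked points are isotopic relative to those points.

**Lemma 14.** *Let $\Gamma$ be the 1-skeleton of a 0-efficient triangulation of $\mathbb S^3$. Let $Z$ be either:*

- *a closed edge with distinct endpoints; or*
- *a ball bounded by an octagonal sphere $A$.*

*If $B$ is the closure of the complement of a thin regular neighbourhood of $Z$, then $\lambda(B)\leqslant2$.*

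*Proof.* When $Z$ is an edge, we set $A=\emptyset$. Let $U=\mathbb S^3-Z$, which is an open ball. Since $\Gamma$ is connected and meets $Z$, every sphere in $U-\Gamma$ bounds a ball in $U-\Gamma$.

Cut $B$ along a disc that misses $\Gamma$ and has marked points on both sides of its boundary. Repeat this in the resulting balls for as long as possible. The process stops, since each cut splits a set of marked points into two nonempty sets. By (2), it suffices to show that each final ball $C$ is conical.

Let $F=\partial C$, and note that $F$ meets $\Gamma$. By the loop theorem, $F-\Gamma$ is $\pi_1$-injective in $C-\Gamma$. Moreover, $\pi_1(C-\Gamma)$ is a free factor of $\pi_1(B-\Gamma)\cong\pi_1(U-\Gamma)$. Therefore:

> $(*)$ A simple closed curve in $F-\Gamma$ that is null-homotopic in $U-\Gamma$ bounds a disc in $F-\Gamma$.

Using an ambient isotopy that is supported in $U$ and preserves $\Gamma$, make $F$ transverse to the faces, with as few closed curves of intersection inside faces as possible. We show in five steps that $C$ is conical.

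**Step 1: There are no closed curves inside faces.** An innermost such curve bounds a disc $\delta$ in a face. This disc misses $A$, because $A$ meets the face in arcs that avoid $\partial\delta$. So $\delta\subset U-\Gamma$. By $(*)$, the curve also bounds a disc $\delta'\subset F-\Gamma$.

The sphere $\delta\cup\delta'$ bounds a ball in $U-\Gamma$. The rest of $F$ is connected and meets $\Gamma$, so it lies outside this ball. Pushing $\delta'$ across the ball reduces the number of closed curves, a contradiction.

**Step 2: We may assume that there are no edge discs.** By an **edge disc** we mean a disc $E\subset U$ whose boundary consists of an arc $\alpha=E\cap F$ and an arc $s=E\cap\Gamma$, where $s$ lies in the interior of an edge.

Suppose $E$ exists, and let $N(E)$ be a regular neighbourhood of $E$ in the side of $F$ that contains it. The frontier of $N(E)$ is a disc in $U-\Gamma$, whose boundary encircles the two marked points on $\alpha$. By $(*)$, the complementary disc in $F$ has no marked points.

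These two discs together bound a ball in $U-\Gamma$. Its union with $N(E)$ is a ball in $U$ bounded by $F$, and so equals $C$. Thus $C$ meets $\Gamma$ only in the unknotted arc $s$, and is conical. From now on, assume that there is no edge disc.

**Step 3: $F$ meets the boundary of each tetrahedron in normal curves.** Otherwise, some arc of $F$ in a face has both ends on the same side. An outermost such arc cuts off a disc. No normal arc of $A$ can lie in this disc, so the disc lies in $U$. It is then an edge disc, a contradiction.

**Step 4: $F$ meets each tetrahedron $\Delta$ in discs.** Let $\gamma$ be a simple closed curve in the interior of a component $P$ of $F\cap\Delta$. The discs of $A$ cut the interior of $\Delta$ into open balls, and the one containing $\gamma$ lies in $U-\Gamma$. So by $(*)$, $\gamma$ bounds a disc in $F-\Gamma$.

This disc misses all faces, since every arc of $F$ in a face ends on $\Gamma$ and avoids $\gamma$. Hence the disc lies in $P$. As this holds for every $\gamma$, and $P$ has nonempty boundary, $P$ is a disc.

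**Step 5: $F$ is a vertex link.** Suppose $F\cap\partial\Delta$ contains a curve of length at least 8. Then $A$ has no quad in $\Delta$, so $A\cap\partial\Delta$ has at most one curve of length greater than 3. Choose a side of our curve in $\partial\Delta$ that contains no such curve of $A$.

Passing to an innermost parallel curve, we find a curve $\gamma\subset F$ of length at least 8 that bounds a disc $\Omega\subset\partial\Delta$, such that every curve of $F\cup A$ inside $\Omega$ has length 3.

The disc $\Omega$ contains two vertices. The edge pieces leaving these vertices account for at most six of the points where $\gamma$ meets the edges. So some subarc $s$ of an edge crosses $\Omega$ with both ends on $\gamma$. No curve of length 3 meets $s$, since the corner cut off by such a curve is disjoint from $\gamma$.

Join the ends of $s$ by an arc $\alpha$ in the disc of $F$ bounded by $\gamma$. Then $s\cup\alpha$ lies on the boundary of one of the balls into which $F\cup A$ cuts $\Delta$. It bounds a properly embedded disc in that ball, and this is an edge disc, a contradiction.

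Thus $F$ is normal, and by 0-efficiency it is a vertex link. Let $C'$ be the conical ball that it cuts off. This ball contains neither an entire edge nor an octagon, so it does not contain $Z$. Hence $C'=C$. ∎

**Corollary 15.** *If $\Gamma$ is the 1-skeleton of a 0-efficient triangulation of $\mathbb S^3$ with $n$ tetrahedra, then $\lambda(\Gamma)\leqslant2\cdot12^n-2$.*

*Proof.* If there is one vertex, Lemmas 7 and 8 give an octagonal sphere that meets each edge at most $12^n-2$ times. Lemma 14 applies to both of its sides, and Lemma 9 gives the bound.

Otherwise, some edge $e$ has distinct endpoints. A thin regular neighbourhood $N$ of $e$ meets $\Gamma$ in a tree that lies on a properly embedded disc. We can draw this tree in a vertical half-plane with straight strands, so $\lambda(N)=1$. The sphere $\partial N$ meets each edge at most twice, and Lemma 14 applies to its other side. Lemma 9 now gives $\lambda(\Gamma)\leqslant6$. ∎

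## 6 Polytopality and crossing number

### 6.1 Bounding the number of laps

*Proof of Theorem 3.* We show by induction on $n$ that the 1-skeleton $\Gamma$ satisfies $\lambda(\Gamma)+2\leqslant3\cdot12^n$. If $\mathcal T$ is 0-efficient, this follows from Corollary 15.

Otherwise, Lemma 7 gives a quad vertex sphere, with quads in $k\geqslant1$ tetrahedra. The graphs from Proposition 12 satisfy
$$\lambda(\Theta_i)+2\leqslant3\cdot12^{n-k}.$$
For a 1-skeleton this is the inductive hypothesis. An unknotted cycle of three edges can be drawn as a straight triangle, so it has $\lambda=1$. By Corollary 13,
$$\lambda(\Gamma)\leqslant(12^k-1)\cdot3\cdot12^{n-k}\leqslant3\cdot12^n-3.\qquad∎$$

### 6.2 From sweep-outs to polytopes

A **sweep-out** of $\mathcal T$ is an embedding $\mathbb S^2\times I\to\mathbb S^3$ in general position, whose image contains the 2-skeleton. Its **critical points** on a graph are the vertices, together with the local extrema of the $I$-coordinate in the interiors of edges. We use the following results.

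**Theorem 16** (King)**.** *Let $\mathcal T$ be a simplicial triangulation of $\mathbb S^3$ with $n$ tetrahedra.*

1. *If some sweep-out has $m$ critical points on the 1-skeleton, then $p(\mathcal T)<(2n+1)m+5n$* [12, Lemma 2.2].
2. *We have $d(\mathcal T)\leqslant512\,p(\mathcal T)^2+869\,p(\mathcal T)+376$* [12, Theorem 1.6].
3. *A link formed by $j$ edges of $\mathcal T$ is equivalent to a polygonal link in $\mathbb R^3$ with at most $j+d(\mathcal T)$ segments* [11, proof of Theorem 4].
4. *We have $d(\mathcal T)>p(\mathcal T)/(2n+1)-n-\frac53$. For every $r$, there is a simplicial triangulation of $\mathbb S^3$ with at most $856r+534$ tetrahedra and polytopality greater than $2^{r-1}$* [12, Theorems 1.3 and 1.5].

*Proof of Theorem 4.* Take the drawing from Theorem 3, and sweep $\mathbb R^3$ by concentric spheres whose centre lies far below it. We may assume that this centre and $\infty$ lie in the interiors of tetrahedra.

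If the centre is far enough away, distance from it increases along each segment of the drawing exactly when height does. So after a small perturbation we have a sweep-out whose critical points on the 1-skeleton are the vertices and the points where consecutive laps meet. There are at most $2n$ edges, and there are fewer vertices than edges. Hence there are fewer than $6n\,12^n$ critical points.

Since $n\geqslant5$, part 1 of Theorem 16 gives
$$p(\mathcal T)<(2n+1)\,6n\,12^n+5n<14n^2\,12^n.$$
By part 2,
$$n+d(\mathcal T)<2^{10}\bigl(14n^2\,12^n\bigr)^2<2^{18}n^4\,144^n<2^{13n}.$$

The link $L$ has no more edges than $\mathcal T$ has vertices, so it has at most $n$ edges. By part 3, it can be built from fewer than $2^{13n}$ segments. In a generic projection any two segments cross at most once, so $c(L)<2^{26n}$. In our original drawing, $L$ consists of fewer than $3n\,12^n$ monotone arcs, so $b(L)<\frac32n\,12^n$.

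The exponential lower bounds for $p$ and $d$ follow from part 4. Those for $b$ and $c$ are also due to King [11, 12]; alternatively, take the second barycentric subdivisions of the triangulations in Example 18 below. ∎

## 7 Triangulation complexity

For a knot $K$, let $\tilde c(K)$ be the least number of tetrahedra in a triangulation of $\mathbb S^3$, not necessarily simplicial, that contains $K$ as a loop of edges. This is the edge-ideal complexity of [7]. King's results bound it below by a multiple of $\sqrt{\log c(K)}$, and we can now remove the square root.

**Corollary 17.** *If $K$ is a nontrivial knot and $n=\tilde c(K)$, then*
$$b(K)<\tfrac32(n+3)\,12^n\qquad\text{and}\qquad c(K)<2^{15000n}.$$

*Proof.* The loop has at most $n+3$ edges, so Theorem 3 gives the first bound. The second barycentric subdivision is simplicial and has $576n$ tetrahedra. Since $26\cdot576<15000$, Theorem 4 gives the second bound. ∎

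Exponential growth cannot be avoided in either inequality.

**Example 18.** Let $F_j$ be the Fibonacci numbers, with $F_1=F_2=1$, and let $\varphi$ be the golden ratio. Lin and Spreer [14] glue the layered solid tori $\mathrm{LST}(p,q)$ and $\mathrm{LST}(r,s)$, where $|ps-qr|=1$. The result is a one-vertex triangulation of $\mathbb S^3$ in which one edge is the torus knot $T(p+q,r+s)$.

Taking $(p,q,r,s)=(F_j,F_{j+1},F_{j+1},F_{j+2})$ gives a triangulation with $n=2j-1$ tetrahedra and an edge of type $T(F_{j+2},F_{j+3})$. By Schubert [16], this knot has bridge number $F_{j+2}\geqslant\varphi^j>\varphi^{n/2}$. The same lower bound therefore holds for its crossing number, and for the number of laps on this edge in any drawing.

We have not tried to optimise our constants. The best possible base in Theorem 3 lies between $\sqrt\varphi$ and $12$.

**Question 19.** What is the best possible base in Theorem 3?

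Our results start from a triangulation of the ambient 3-sphere. They do not directly give the same bounds in terms of a triangulation of the knot exterior, because filling along the meridian might require many extra tetrahedra. A positive answer to the following question would close this gap.

**Question 20.** Is $\tilde c(K)$ bounded by a linear function of the triangulation complexity of the exterior of $K$?
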